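\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\title{\bf The optimal flux-ratio constraint for $\theta_{23}$ in a magnetised atmospheric neutrino detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the flux ratio that limits the precision on $\sin^2\theta_{23}$ in a magnetised atmospheric neutrino detector such as ICAL. For the Poisson $\chi^2$, with any binning and detector response, we prove that knowing one particular ratio gives the same sensitivity as knowing all ratios, and that this ratio is unique. For $\theta_{23}$ it is essentially an up/down ratio. We derive an explicit lower bound on its gain over the standard ten-pull analysis. In contrast, for a signal common to both charges, knowledge of the $\nu/\overline\nu$ ratio raises the Gaussian $\Delta\chi^2$ by at most the sharp factor $2/(1+2\sqrt{w(1-w)})$, where $w$ is the smallest $\mu^+$ fraction in a bin. This is $1.04$ for $w=0.3$. We also prove that the eleventh pull of Mohan and Indumathi can only lower $\chi^2$, so that their precision of about 9\% is incompatible with their ten-pull results. From published event rates for 500 kton yr, we estimate that the optimal ratio improves their best ten-pull precision from 11.25\% to between 10.5\% and 11.0\%, if it is known to 1\% or better.
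\end{abstract}

\section{Introduction}\label{intro}
The 50 kton Iron Calorimeter (ICAL) was designed to record atmospheric $\nu_\mu$ and $\overline\nu_\mu$ separately, by measuring the charge of the muon \cite{WP}. Its standard analysis has five systematic pulls for each charge \cite{Thakore,Devi}. Mohan and Indumathi \cite{MI} widened the muon energy range and obtained a $1\sigma$ precision of 11.25\% on $\sin^2\theta_{23}$ with these ten pulls. They then added an eleventh pull for the 5\% uncertainty on the $\nu/\overline\nu$ flux ratio, and reported 8.9\%. Later studies have treated event-by-event reconstruction \cite{Rebin} and have added trackless \cite{Chacko} and tau and neutral-current events \cite{Senthil}.

Ratios of fluxes are much better known than the fluxes, so the question raised in Ref.~\cite{MI} is a natural one. In this paper we answer it for all ratios at once. We find the largest sensitivity that ratio constraints can give, and show that a single ratio attains it. We then find the sharp limit on what the $\nu/\overline\nu$ ratio can contribute.

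The use of down-going events to normalise up-going ones is an old idea; for ICAL see Refs.~\cite{CR,dip}. The closest earlier observation is due to Thakore et al.~\cite{Thakore}, who found numerically that a smaller zenith angle error improves the precision on $\sin^2\theta_{23}$. The equivalence of pulls and covariances \cite{Fogli}, and forecasts based on the profiled Fisher information \cite{EW}, are standard. To our knowledge, the optimality and uniqueness of one ratio for the Poisson $\chi^2$, the bound on its gain, and the sharp limit for the charge ratio are new.

No simulation has been performed. Results 1--4 are proved under the stated hypotheses, while the percentages in Section~\ref{numbers} are estimates made from published inputs. They do not go below 8.9\%. We show instead that this value cannot be obtained by adding the eleventh pull to the ten-pull analysis, and we improve on the ten-pull values.

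Section~\ref{events} describes the event rates and Section~\ref{chisq} defines the $\chi^2$. The optimal ratio and its gain are obtained in Section~\ref{results}. The $\nu/\overline\nu$ ratio is examined in Section~\ref{charge}, and we conclude in Section~\ref{summary}.

\section{Neutrino event rates}\label{events}
Let $i$ label the bins of observed muon charge, energy and direction (2D analysis) and, optionally, hadron energy (3D analysis). The expected number of events is
\begin{equation}
T_i=\sum_{\nu,\overline\nu}\int dE_\nu\,d\Omega_\nu\;R_i\left[P_{\mu\mu}\Phi_\mu+P_{e\mu}\Phi_e\right],
\end{equation}
where $R_i$ contains the exposure, cross section and detector response. Its form will not be needed. The ``data'' $D_i$ are the same rates at the true parameters, without fluctuations, as is usual for median sensitivities \cite{Cowan}. We take $T_i,D_i>0$ and write
\begin{equation}
N=\sum_iD_i~,\qquad N_T=\sum_iT_i~,\qquad t=\frac{N}{N_T}~,\qquad
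\langle x\rangle_W=\frac{\sum_iW_ix_i}{\sum_iW_i}~.
\end{equation}

\subsection{Oscillation probabilities}
The 2--3 rotation commutes with the matter potential, so it factors out of the evolution for any density profile \cite{Akhmedov}. If $\Delta m^2_{21}$ is neglected,
\begin{equation}
P_{\mu\mu}=1-2s_{23}^2c_{23}^2(1-{\rm Re}\,{\cal A})-s_{23}^4P_2~,\qquad P_{e\mu}=s_{23}^2P_2~,
\end{equation}
where the amplitude ${\cal A}$ and $P_2=1-|{\cal A}|^2$ do not depend on $\theta_{23}$. Let the true mixing be maximal, and put $s_{23}^2=\frac12+u$ and $a=4u^2$. Substitution gives
\begin{equation}
T_i-D_i=a\,G_i-u(1+2u)\Lambda_i~.
\label{signal}
\end{equation}
Here $G_i$, the unoscillated rate minus $D_i$, is the number of {\em missing} events, and $\Lambda_i=\sum\int R_i(\Phi_\mu-\Phi_e)P_2$ vanishes in the two-flavour limit.

With $\Delta m^2_{21}\neq0$, $P_{\mu\mu}$ and $P_{e\mu}$ are still homogeneous of degree four and two in $(c_{23},s_{23})$. Then $T_i$ is a combination of $1$, $\cos2\theta_{23}$, $\sin2\theta_{23}$, $\cos4\theta_{23}$ and $\sin4\theta_{23}$. Hence the vectors $T-D$ span at most four dimensions as $\theta_{23}$ is varied.

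\subsection{Number of events}
For numerical estimates we use the rates in Table~\ref{tab:rates}. The last column is the number of missing events if the unoscillated rate is up--down symmetric and down-going events do not oscillate.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Charge $q$ & Up & Down & $N_q$ & $G_q$\\
\hline
$\mu^-$ & 1654 & 2960 & 4614 & 1306\\
$\mu^+$ & 741 & 1313 & 2054 & 572\\
\hline
Sum & 2395 & 4273 & $N=6668$ & $G=1878$\\
\hline
\end{tabular}
\caption{Reconstructed events in ICAL for 500 kton yr, normal ordering and $\sin^2\theta_{23}=0.5$. The up and down rates are from Table 3 of Ref.~\cite{KA}, which uses the flux at the INO site.}
\label{tab:rates}
\end{table}

\section{$\chi^2$ analysis}\label{chisq}
Errors in the flux, cross section and response multiply $T_i$ by factors $y_i>0$. An analysis is specified by a penalty $\Pi(y)\geq0$, which is infinite for excluded $y$:
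\begin{equation}
\chi^2=\inf_y\left[F(y)+\Pi(y)\right],\qquad
F(y)=2\sum_i\left[T_iy_i-D_i-D_i\ln\frac{T_iy_i}{D_i}\right]\geq0~.
\end{equation}
In the ten-pull analysis, $\chi^2_{10}$, a bin of charge $q$ has
\begin{equation}
y_i=1+n_q+\tau_q\ell_i+z_qc_i~,\qquad
\Pi_{10}=\sum_{q=\pm}\left(\frac{n_q^2}{\sigma_n^2}+\frac{\tau_q^2}{\pi_3^2}+\frac{z_q^2}{\pi_4^2}\right).
\label{ten}
\end{equation}
The tilt has the shape $\ell_i\simeq\ln(E/2\,{\rm GeV})$. The zenith pull has the shape $c_i=\cos\theta_i$, with $+1$ for the up direction, and $\pi_3=\pi_4=5\%$ \cite{Rebin,Senthil}. The three normalisation pulls of 20\%, 10\% and 5\% enter only through their sum. They therefore merge exactly into one pull $n_q$, with $\sigma_n^2=0.0525$.

Two reference values will be used. Without systematic errors we have $\chi^2_{\rm stat}=F(1)$. If only the overall normalisation is unknown, $F$ is minimised by the constant $y_i=t$, and
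\begin{equation}
\chi^2_{\rm shape}=F(t)=2\sum_iD_i\ln\frac{D_i/N}{T_i/N_T}~.
\end{equation}

By a {\em ratio} we mean a quantity $\sum_iv_i\ln y_i$ with $\sum_iv_i=0$. The fractional errors on the charge, up/down and horizontal/vertical ratios, and on the spectral slope, are examples. A {\em ratio constraint} is a penalty that depends only on ratios and vanishes when they vanish.

The precision $p$ is the width of the interval $\Delta\chi^2\leq4$ divided by four times the true value, as in Ref.~\cite{MI}. Results 1--4 hold point by point in the oscillation parameters, and do not rely on Eq.~\ref{signal}.

\section{Results: precision measurement of $\sin^2\theta_{23}$}\label{results}
\subsection{The optimal ratio}
Consider the ratio
\begin{equation}
r(y)=\langle\ln y\rangle_T-\langle\ln y\rangle_D~.
\end{equation}
We say that an analysis {\em knows $r$ to within $\sigma_r$} if $\Pi(y)\geq r(y)^2/\sigma_r^2$ for all $y$. By the Cauchy--Schwarz inequality, any centred Gaussian prior on $\ln y$ has this property, with $\sigma_r$ the standard deviation of $r$.

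\paragraph{Result 1.}
{\em (a) The ten pulls, together with any ratio constraints whatever, give
\begin{equation}
\chi^2\leq\chi^2_{\rm shape}+2(1-t)^2/\sigma_n^2~.
\label{ceiling}
\end{equation}
The last term is absent if the overall normalisation is left free.

(b) Every analysis that knows $r$ to within $\sigma_r$ gives
\begin{equation}
\chi^2\geq\chi^2_{\rm shape}-N^2\sigma_r^2~,
\label{floor}
\end{equation}
however large its other uncertainties are. The single constraint $r=0$, with the $y_i$ otherwise free, gives exactly $\chi^2_{\rm shape}$.

(c) If $\chi^2_{\rm shape}>0$, the only ratios with this last property are the multiples of $r$.}

\paragraph{Proof.}
(a) Take $y_i=t$. All ratios vanish, and the only cost comes from $n_\pm=t-1$.

(b) From the definition of $F$,
\begin{equation}
F(y)=F(1)+2N_T\left(\langle y\rangle_T-1\right)-2N\langle\ln y\rangle_D~.
\label{identity}
\end{equation}
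Let $t'=\exp\langle\ln y\rangle_T$. Jensen's inequality gives $\langle y\rangle_T\geq t'$, and by definition $\langle\ln y\rangle_D=\ln t'-r$. Comparing Eq.~\ref{identity} with its value at the constant $t'$, we get
\begin{equation}
F(y)\geq F(t')+2Nr\geq\chi^2_{\rm shape}+2Nr~.
\end{equation}
Since $2Nr+r^2/\sigma_r^2\geq-N^2\sigma_r^2$, Eq.~\ref{floor} follows. For $r=0$ the bound is attained at $y_i=t$.

(c) Suppose that the infimum of $F$ on the plane $\sum_iv_i\ln y_i=0$ is $\chi^2_{\rm shape}$. The point $y_i=t$ lies in this plane and is then a minimum. At this point $\partial F/\partial\ln y_i=2N(T_i/N_T-D_i/N)$. This vector is non-zero and must be normal to the plane, so $v_i\propto T_i/N_T-D_i/N$. \hfill$\square$

\medskip
The ratio $r$ depends on the hypothesis being tested, but in a simple way:
\begin{equation}
N_T\,r=\sum_i(T_i-D_i)\left(\ln y_i-\langle\ln y\rangle_D\right).
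\end{equation}
With the other parameters held at their true values, four fixed ratios therefore suffice for all $\theta_{23}$. Two suffice when Eq.~\ref{signal} holds. In the two-flavour limit there is only one,
\begin{equation}
\varrho=\langle\ln y\rangle_G-\langle\ln y\rangle_D~,\qquad Nr=t\,a\,G\,\varrho~.
\label{rho}
\end{equation}
It compares {\em the flux behind the missing events with the flux behind the observed ones}. We denote its error by $\sigma$.

With Table~\ref{tab:rates}, shifts $\delta_{ud}$ and $\delta_\pm$ in the logarithms of the up/down and charge ratios give
\begin{equation}
\varrho=\frac{4273}{6668}\,\delta_{ud}+\left(\frac{1306}{1878}-\frac{4614}{6668}\right)\delta_\pm
=0.64\,\delta_{ud}+0.003\,\delta_\pm~.
\label{budget}
\end{equation}
The charge ratio almost cancels, because the two charges lose nearly the same fraction of their events.

The value $\chi^2_{\rm shape}$ is also close to that of an experiment with no systematic errors. Suppose that $T_i=D_i$ in a set of bins holding $N_\downarrow<N$ events. Equation~\ref{identity}, and the log-sum inequality applied to the other bins, give
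\begin{equation}
\chi^2_{\rm stat}-\chi^2_{\rm shape}=2\int_0^{N_T-N}\!\frac{s\,ds}{N+s}~,\qquad
\chi^2_{\rm stat}\geq2\int_0^{N_T-N}\!\frac{s\,ds}{N-N_\downarrow+s}~.
\end{equation}
The quotient of the two integrands is $1-N_\downarrow/(N+s)$, and so
\begin{equation}
\chi^2_{\rm shape}\geq\frac{N_\downarrow}{\max(N,N_T)}\;\chi^2_{\rm stat}~.
\end{equation}
If the down-going events play this role, the factor is about $0.64$.

\subsection{Gain over the ten-pull analysis}
For each charge let $\bar c_q$ be the mean of $c_i$ in the data, and define
\begin{equation}
V_q=\sum_{i\in q}D_i(c_i-\bar c_q)^2~,\qquad
\beta_q=\sum_{i\in q}(T_i-D_i)(c_i-\bar c_q)~,\qquad
\zeta_q=\frac{t\beta_q}{V_q+t^2/\pi_4^2}~.
\end{equation}

\paragraph{Result 2.}
{\em Suppose that $\epsilon=2\max_q|\zeta_q|<1$, and put $\bar n_q=t-1+t(1-\epsilon)\zeta_q\bar c_q$. Every analysis that knows $r$ to within $\sigma_r$ satisfies}
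\begin{equation}
\chi^2-\chi^2_{10}\;\geq\;(1-\epsilon)\sum_q\frac{t^2\beta_q^2}{V_q+t^2/\pi_4^2}
-\sum_q\frac{\bar n_q^2}{\sigma_n^2}-N^2\sigma_r^2~.
\label{gain}
\end{equation}

\paragraph{Proof.}
Take $y_i=t(1+x_i)$ with $x_i=-(1-\epsilon)\zeta_q(c_i-\bar c_q)$. This has the form of Eq.~\ref{ten}, with $n_q=\bar n_q$, $\tau_q=0$ and $z_q=-t(1-\epsilon)\zeta_q$. Since $|x_i|\leq\epsilon$,
\begin{equation}
2\left[x_i-\ln(1+x_i)\right]=2x_i^2\int_0^1\frac{s\,ds}{1+sx_i}\leq\frac{x_i^2}{1-\epsilon}~.
\end{equation}
Using $\sum_iD_ix_i=0$, we find
\begin{eqnarray}
F(y)-\chi^2_{\rm shape}&=&2t\sum_i(T_i-D_i)x_i+2\sum_iD_i\left[x_i-\ln(1+x_i)\right]\nonumber\\
&\leq&(1-\epsilon)\sum_q\left(-2t\zeta_q\beta_q+\zeta_q^2V_q\right).
\end{eqnarray}
The zenith penalty is at most $(1-\epsilon)\sum_qt^2\zeta_q^2/\pi_4^2$. Adding the penalties gives
\begin{equation}
\chi^2_{10}\leq\chi^2_{\rm shape}-(1-\epsilon)\sum_qt\zeta_q\beta_q+\sum_q\bar n_q^2/\sigma_n^2~.
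\end{equation}
Subtracting this from Eq.~\ref{floor} proves the result. \hfill$\square$

\medskip
Only total rates and the first two zenith moments appear in Eq.~\ref{gain}. The guaranteed gain is therefore the same in the 2D and 3D analyses, and it can be evaluated without knowing the oscillation pattern in detail.

\subsection{Estimated precision at ICAL}\label{numbers}
We now make four approximations.
\begin{enumerate}
\item We keep only the first term of Eq.~\ref{signal}, and work to leading order in $a$.
\item We take the observed and missing events to be flat in $\cos\theta$ within each hemisphere. Appendix~\ref{zenith} gives conditions under which this is the least favourable shape.
\item We use Table~\ref{tab:rates} for both energy ranges of Ref.~\cite{MI}, although that study used the Kamioka flux and different energy cuts.
\item We write the marginalised ten-pull curve as $\Delta\chi^2=I_{10}a^2$, and neglect the effect of marginalisation on the gain. The published precision then fixes $I_{10}=1/(4p^4)$.
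\end{enumerate}
With $g_q=G_q/N_q$, the moments are $\bar c_q=-g_q/2$, $\beta_q=aG_q(1+g_q)/2$ and $V_q=N_q(1/3-g_q^2/4)$. The first term of Eq.~\ref{gain} becomes
\begin{equation}
a^2\sum_q\frac{G_q^2(1+g_q)^2}{N_q(4/3-g_q^2)+4/\pi_4^2}=(380+128)\,a^2~.
\label{flat}
\end{equation}
The second term is about $4a^2$. Rounding down, the new coefficient of $a^2$ is
\begin{equation}
I\gtrsim I_{10}+500-(1878\,\sigma)^2~.
\label{Inew}
\end{equation}
The last term of Eq.~\ref{ceiling} is only $3a^2$. Thus at $\sigma=0$ further ratio constraints could add almost nothing.

The two zenith pulls of the standard analysis assign an error of 2.4\% to $\varrho$. Flux calculations do considerably better. The up/down ratio is known at the 1\% level above 1 GeV \cite{Barr}, and the up/down event ratio to 1--2\% in the sub-GeV region \cite{SK}. By Eq.~\ref{budget}, a 1\% error corresponds to $\sigma=0.64\%$.

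The full value of $\sigma$ must also include any uncertain up--down asymmetry of the detector. Errors in the spectral slope and the horizontal/vertical ratio enter as well, to the extent that missing and observed events differ in mean $\ln E$ and $|\cos\theta|$. We therefore show three values of $\sigma$ in Table~\ref{tab:prec}. The gain in Eq.~\ref{Inew} stays positive up to $\sigma\simeq1.2\%$.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Binning & $E_\mu^{obs}$ (GeV) & Ten pulls \cite{MI} & $I_{10}$ & $\sigma=1\%$ & $\sigma=0.64\%$ & $\sigma=0$\\
\hline
2D & 1--11 & 14.40 & 581 & 13.6 & 12.8 & 12.3\\
2D & 0.5--25 & 13.00 & 875 & 12.5 & 11.9 & 11.6\\
3D & 1--11 & 12.85 & 917 & 12.4 & 11.8 & 11.5\\
3D & 0.5--25 & 11.25 & 1561 & 11.0 & 10.7 & 10.5\\
\hline
\end{tabular}
\caption{Precision on $\sin^2\theta_{23}$ in per cent, for 500 kton yr and normal ordering. The last three columns are estimates, $p=(4I)^{-1/4}$, from Eq.~\ref{Inew}. Restoring the factors $t$ and $1-\epsilon$ would raise them by less than $0.2$.}
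\label{tab:prec}
\end{table}

These gains would be expensive to obtain with more data. Multiplying the exposure by $k\geq1$ multiplies $F$ by $k$ and leaves $\Pi$ unchanged, so $\chi^2_{10}$ grows by at most a factor $k$. Matching the column $\sigma=0.64\%$ with ten pulls would take at least 61\% more exposure in the first row, and 23\% more in the last.

\section{Impact of the $\nu/\overline\nu$ ratio on the oscillation parameters}\label{charge}
\subsection{The eleventh pull}
The quantity $\chi^2_{11}$ of Ref.~\cite{MI} keeps all ten pulls. It adds $\pm\pi_6\xi_6$ to $y_i$ for $\mu^\pm$ events, with $\pi_6=2.5\%$, and adds $\xi_6^2$ to the penalty.

\paragraph{Result 3.}
{\em For any data and theory,}
\begin{equation}
\tfrac{42}{43}\,\chi^2_{10}\leq\chi^2_{11}\leq\chi^2_{10}~.
\label{eleven}
\end{equation}

\paragraph{Proof.}
The choice $\xi_6=0$ gives the upper bound. Conversely, the ten pulls reproduce any eleven-pull $y$ with $n'_\pm=n_\pm\pm\pi_6\xi_6$. By the Cauchy--Schwarz inequality,
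\begin{equation}
n'^{\,2}_\pm\leq(\sigma_n^2+2\pi_6^2)\left(\frac{n_\pm^2}{\sigma_n^2}+\frac{\xi_6^2}{2}\right).
\end{equation}
Summing over the charges, the penalty grows by at most the factor $1+2\pi_6^2/\sigma_n^2=43/42$, while $F\geq0$ is unchanged. \hfill$\square$

\medskip
Equation~\ref{eleven} survives the addition of the prior on $\theta_{13}$ and marginalisation, and both minima are zero. The eleven-pull interval must therefore contain the ten-pull one. The reported $2\sigma$ intervals are $[0.416,0.594]$ and $[0.394,0.619]$ respectively, so they cannot both follow from the stated $\chi^2$. The reported gain from this pull in the sensitivity to an inverted mass ordering is excluded in the same way.

We have kept the ten-pull values as the baseline for two reasons. They are close to those of the separate ICAL analysis in Refs.~\cite{WP,Devi}, and an incomplete minimisation over pulls can only overestimate $\chi^2$. The qualitative argument in Ref.~\cite{MI} lets $\xi_6$ act alone, whereas in $\chi^2_{11}$ both normalisations can still vary independently.

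\subsection{A true constraint on the ratio}
A true constraint must penalise differences between the pulls of the two charges. Write $y_i=1+f_i\cdot\eta_q$, with $f_i=(\sigma_n,\pi_3\ell_i,\pi_4c_i)$, so that $\Pi_{10}=|\eta_+|^2+|\eta_-|^2$. Let $\chi^2_\pm$ denote any analysis whose penalty obeys
\begin{equation}
\Pi(\eta_+=\eta,\ \eta_-=\eta)\leq2|\eta|^2~.
\label{class}
\end{equation}
This covers any added penalty on $\eta_+-\eta_-$, including perfect knowledge of the charge ratio at all energies and angles. It also covers positive correlations between corresponding pulls, at fixed errors on each.

We work in the Gaussian limit, $F=\sum_i(T_i-D_i+D_if_i\cdot\eta_q)^2/D_i$. Let $J_q=\sum_{i\in q}D_if_if_i^T$, taken to be positive definite, and $|x|_q^2=x^TJ_qx$. Then
\begin{equation}
F=F_\perp+\sum_q|\eta_q-\hat\eta_q|_q^2~,\qquad F_\perp\geq0~,
\end{equation}
where $\hat\eta_q$ are the pulls that best hide the signal in charge $q$. The mismatch between the charges is measured by
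\begin{equation}
m^2=\min_\eta\sum_q|\eta-\hat\eta_q|_q^2~.
\label{mismatch}
\end{equation}
It vanishes if the fractional signal of both charges has the same fitted normalisation, tilt and zenith slope. We then call the signal common to both charges.

\paragraph{Result 4.}
{\em Let the $\mu^+$ fraction of the data lie between $w>0$ and $1/2$ in every bin of muon energy and direction. In the Gaussian limit,
\begin{equation}
\chi^2_\pm\leq\kappa\,(\chi^2_{10}+m^2)+2m\sqrt{\kappa(\kappa-1)\chi^2_{10}}~,\qquad
\kappa=\frac{2}{1+2\sqrt{w(1-w)}}~.
\label{sharp}
\end{equation}
For $m=0$ this reads $\chi^2_\pm\leq\kappa\chi^2_{10}$, and no smaller constant is valid in general.}

\paragraph{Proof.}
Let $\omega=\sqrt w/(\sqrt w+\sqrt{1-w})$ and
\begin{equation}
K(x)=\frac{\omega^2}{x}+\frac{(1-\omega)^2}{1-x}=1+\frac{(\omega-x)^2}{x(1-x)}~.
\end{equation}
The function $K$ is convex and $K(w)=K(1/2)=\kappa$, so $K\leq\kappa$ on $[w,1/2]$. For $x$ in this interval the Cauchy--Schwarz inequality gives
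\begin{equation}
\left[\omega A+(1-\omega)B\right]^2\leq\kappa\left[xA^2+(1-x)B^2\right].
\label{CS}
\end{equation}
Let $\eta_\pm$ be the ten-pull minimum, so that $\chi^2_{10}=F_\perp+F_\parallel+\Pi_{10}$ with $F_\parallel=\sum_q|\eta_q-\hat\eta_q|^2_q$. We try the common value $\eta=\omega\eta_++(1-\omega)\eta_-$. Equation~\ref{CS} with $x=1/2$ gives $2|\eta|^2\leq\kappa\Pi_{10}$.

Put $J=J_++J_-$. By hypothesis $wJ\leq J_+\leq J/2$. There are thus coordinates in which $J$ is the identity and $J_+$ is diagonal, with entries $w_k\in[w,1/2]$. In them, Eq.~\ref{mismatch} is minimised at $\bar\eta_k=w_k\hat\eta_{+k}+(1-w_k)\hat\eta_{-k}$, and
\begin{equation}
m^2=\sum_kw_k(1-w_k)(\hat\eta_+-\hat\eta_-)_k^2~,\qquad
\sum_q|\eta-\hat\eta_q|_q^2=m^2+\sum_k(\eta-\bar\eta)_k^2~.
\end{equation}
Now
\begin{equation}
(\eta-\bar\eta)_k=\left[\omega(\eta_+-\hat\eta_+)+(1-\omega)(\eta_--\hat\eta_-)\right]_k
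+(\omega-w_k)(\hat\eta_+-\hat\eta_-)_k~.
\end{equation}
The first vector has squared length at most $\kappa F_\parallel$, by Eq.~\ref{CS} with $x=w_k$. The second has squared length at most $(\kappa-1)m^2$, since $K(w_k)\leq\kappa$. Therefore
\begin{equation}
\chi^2_\pm\leq F_\perp+m^2+\left(\sqrt{\kappa F_\parallel}+m\sqrt{\kappa-1}\right)^2+\kappa\Pi_{10}~,
\end{equation}
which implies Eq.~\ref{sharp}.

For sharpness, let the signal lie along one decoupled pull, with $F_\perp=0$, $\hat\eta_\pm=1$ and $J_+=1/J_-=\sqrt{w/(1-w)}$. Then $\chi^2_{10}=\sum_qJ_q/(1+J_q)=1$. Imposing $\eta_+=\eta_-$ gives $2J/(2+J)=\kappa$. \hfill$\square$

\medskip
The overall $\mu^+$ fraction in Table~\ref{tab:rates} is $0.31$. We have $\kappa=1.044$ for $w=0.30$, and $\kappa=1.072$ for $w=0.25$. To estimate $m$, we use the finding of Ref.~\cite{MI} that $\theta_{23}=40^\circ$ shifts the up-going $\nu$ and $\overline\nu$ rates by about 4\% and 3\%. This corresponds to $m^2\sim(0.01)^2\times1654\times741/2395=0.05$. Even with $w=0.25$ and $m^2=0.1$, a value $\chi^2_{10}=4$ can rise only to $4.75$. This would narrow the interval by about 4\%, against the 21--28\% reported.

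Better knowledge of the ratio can even reduce the sensitivity. Suppose that the $\mu^+$ data and theory are the same multiple of the $\mu^-$ ones. Then the exact Poisson $F$ equals $\sum_qN_qF_0(\eta_q)$, with $F_0$ convex. Give every pull a correlation $\rho\in[0,1]$ between the charges. This means $\eta_q=\sqrt\rho\,\xi+\sqrt{1-\rho}\,\xi_q$, with penalty $|\xi|^2+\sum_q|\xi_q|^2$.

Let $\eta_q^*$ be the ten-pull minimum and $\eta^*=\sum_qN_q\eta_q^*/N$. Choose $\xi=\sqrt\rho\,\eta^*$ and $\xi_q=\sqrt{1-\rho}\,\eta_q^*$. By convexity, neither $F$ nor the penalty exceeds its ten-pull value, so $\chi^2\leq\chi^2_{10}$. The reason is that independent errors partly average out between the charges, while common errors do not.

\section{Summary and Discussion}\label{summary}
We have determined how much flux-ratio constraints can add to the sensitivity of an atmospheric neutrino detector. Apart from a small term due to the normalisation prior, all of them together give at most $\chi^2_{\rm shape}$. One ratio, and only one, reaches this value by itself, and an error $\sigma_r$ on it costs at most $N^2\sigma_r^2$. For $\theta_{23}$ this is the ratio of the fluxes behind the missing and the observed events. Its gain over the ten-pull analysis is bounded below by Eq.~\ref{gain}.

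The $\nu/\overline\nu$ ratio contributes little to this measurement. Included as an extra pull, it changes $\chi^2$ by at most $1/43$, and only downwards. Included as a true constraint, it is limited by Eq.~\ref{sharp}. This does not lessen the value of charge identification for matter effects and the mass ordering, which the ten-pull analysis already exploits.

For ICAL we estimate a precision of about 10.7\% on $\sin^2\theta_{23}$, in place of 11.25\%, if the error on the optimal ratio is dominated by a 1\% up/down uncertainty. A firm number requires the zenith moments of the actual event sample, and an assessment of the up--down symmetry of the detector. The comparison is with ICAL analyses of muon events at equal exposure, and not with accelerator experiments or global fits. Result 1 holds for any set of bins and any tested hypothesis. It therefore applies also to the enlarged samples of Refs.~\cite{Chacko,Senthil}, to the mass ordering, and to other detectors.

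\appendix
\section{An estimator for fluctuating data}\label{fluct}
The sensitivity in Result 1 can be realised without fitting a free factor in every bin. Consider the two-flavour case, with observed Poisson counts $k_i$, and form
\begin{equation}
X=\sum_ih_ik_i~,\qquad h_i=\frac{G_i}{D_i}-\frac GN~.
\end{equation}
This is the usual optimal observable \cite{AS}, with the normalisation projected out. Direct summation gives
\begin{equation}
\sum_ih_iD_i=0~,\qquad\sum_ih_iG_i=\sum_ih_i^2D_i=\sum_i\frac{G_i^2}{D_i}-\frac{G^2}{N}\equiv I_s~,
\end{equation}
and $\chi^2_{\rm shape}=I_sa^2$ to leading order. To first order in $a$ and $\ln y$, the mean of $X$ is $aI_s+G\varrho$. Its statistical variance is $I_s$ at leading order, however few events each bin holds. Systematic errors thus enter only through $\varrho$. The squared significance is
\begin{equation}
\frac{a^2I_s^2}{I_s+G^2\sigma^2}\geq a^2\left(I_s-G^2\sigma^2\right),
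\end{equation}
in agreement with Eq.~\ref{floor}.

\section{The effect of the zenith distribution}\label{zenith}
The efficiency of ICAL falls towards the horizon \cite{Thakore}. Suppose that, for a given charge, the unoscillated rate is even in $c$ and non-decreasing in $|c|$. Suppose also that the missing fraction vanishes for $c<0$ and is non-decreasing for $c>0$.

The unoscillated distribution of $|c|$ is then a mixture of uniform distributions on intervals $[x,1]$. Its first two moments obey
\begin{equation}
\mu_1=\frac{1+\bar x}{2}\geq\frac12~,\qquad
\mu_2=\frac{1+\bar x+\overline{x^2}}{3}\leq\frac{1+2\bar x}{3}\leq\frac43\mu_1^2~.
\end{equation}
By Chebyshev's inequality for monotone functions, $\mu\equiv\langle c\rangle_G\geq\mu_1$ and $\langle c^2\rangle_G\geq\mu_2$. The observed events therefore have $\langle c^2\rangle_D\leq\mu_2\leq4\mu^2/3$, and their mean is $\bar c_q=-g_q\mu$. It follows that
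\begin{equation}
\beta_q=aG_q(1+g_q)\mu~,\qquad
V_q+\frac1{\pi_4^2}\leq\mu^2\left[N_q\left(\frac43-g_q^2\right)+\frac4{\pi_4^2}\right].
\end{equation}
Hence Eq.~\ref{flat} is a lower bound on the leading term of the gain for all such distributions.

\end{document}
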